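\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title[Extremal MV cycles and Demazure quiver varieties]{Extremal Mirkovi\'c--Vilonen Cycles and Demazure Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extremal weight $w\lambda$ of $GL_n$ determines a Mirkovi\'c--Vilonen cycle and a rigid module over the preprojective algebra. Both represent the same cluster monomial. We show that they need not be extra-compatible in the sense of Baumann, Kamnitzer and Knutson, that the cycle need not be log Fano, and that the quiver Grassmannians of the module, which are Savage's Demazure quiver varieties, can have odd cohomology. For regular $\lambda$, all three phenomena occur whenever $w$ contains a certain fixed pattern, and hence for almost all $w$.
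\end{abstract}

\maketitle

Let $N\subset GL_n(\C)$ be the group of unipotent upper triangular matrices. The ring $\C[N]$ has a basis indexed by Mirkovi\'c--Vilonen (MV) cycles in the affine Grassmannian \cite{MV,BKK}, and another indexed by generic modules over the preprojective algebra $\Pi$ \cite{Lus}. In comparing the two, Baumann, Kamnitzer and Knutson \cite{BKK} found a numerical relation between cycles and modules. They call a cycle $Z$ and a module $M$ \emph{extra-compatible} if, for every $k$, the weight multiplicities of $H^0(Z,\cO(k))$ are the Euler characteristics of the varieties of $\Pi[t]$-submodules of $M[t]/t^k$ with the corresponding dimension vectors. Summing over the weights gives
\begin{equation}\label{extra}
h^0(Z,\cO(k))=\chi\big(\Gr(M[t]/t^k)\big),
\end{equation}
where $\Gr$ denotes the variety of all submodules. Minuscule Schubert varieties provide extra-compatible pairs \cite{BKK}. Hilburn, Kamnitzer and Weekes \cite{HKW} obtained a sheaf-theoretic version of the relation for modules that come from an oriented quiver. On the other hand, the appendix to \cite{BKK} shows that the two bases differ at certain non-rigid modules.

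This leaves the question of whether extra-compatibility holds where the bases agree, and in particular for cluster monomials. The basic examples come from extremal weights. Let $\gamma=w\lambda\in\N^n$, where $w\in S_n$ and $\lambda$ is dominant. There is a unique MV cycle $Z_\gamma$ of type $\lambda$ and weight $\gamma$, and the injective $\Pi$-module attached to $\lambda$ has a unique submodule $M(\gamma)$ of dimension vector $\lambda-\gamma$, see \cite{MV,ST,BK}. The module $M(\gamma)$ is rigid. Both objects represent the same product of flag minors, which is a cluster monomial \cite{GLS}. When $\lambda$ is fundamental, $Z_\gamma$ is a Grassmannian Schubert variety. To our knowledge, it was not known whether these pairs are always extra-compatible. We show that for regular $\lambda$ they usually are not.

For $e\geq1$, let $\gamma^{(e)}$ be the concatenation of three copies of the word
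\[
0^{63e}\,1^e\,2^e\,3^e\,4^e\,5^e\,6^e,
\]
where exponents denote repetition. We say that $\gamma$ \emph{contains} $\gamma^{(e)}$ if it has a subsequence of the same length as $\gamma^{(e)}$ whose entries satisfy all the strict inequalities that hold among the corresponding entries of $\gamma^{(e)}$. In the three theorems below, $e$ is a fixed, sufficiently large integer.

\begin{theorem}\label{mainMV}
If $\gamma$ contains $\gamma^{(e)}$, then $Z_\gamma$ and $M(\gamma)$ are not extra-compatible. More precisely, \eqref{extra} fails for $k=1$ or for all large $k$.
\end{theorem}

Suppose $\lambda$ has distinct entries. Cutting $w\lambda$ into disjoint windows of length $207e$, we see that the proportion of $w\in S_n$ for which $w\lambda$ contains $\gamma^{(e)}$ tends to $1$ as $n\to\infty$.

Like a Schubert variety, $Z_\gamma$ is the closure of a single unipotent orbit. Schubert varieties are normal and log Fano \cite{AS}, and ample line bundles on them have no higher cohomology. This does not extend to extremal cycles.

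\begin{theorem}\label{mainFano}
If $\gamma$ contains $\gamma^{(e)}$, then $Z_\gamma$ is not normal, or $H^i(Z_\gamma,\cO(1))\neq0$ for some $i>0$. In particular, $Z_\gamma$ is not log Fano.
\end{theorem}

We next turn to the modules. Savage \cite{Sav} realized Demazure modules using certain subvarieties of Nakajima's Lagrangian quiver varieties. Savage and Tingley \cite{ST} showed that these \emph{Demazure quiver varieties} are homeomorphic to the quiver Grassmannians of the modules $M(\gamma)$. The Lagrangian quiver varieties themselves have no odd cohomology \cite{Spa,Nak}, and neither do the quiver Grassmannians of rigid representations of a quiver without relations \cite{CEFR}.

\begin{theorem}\label{mainOdd}
If $\gamma$ contains $\gamma^{(e)}$, then $H^{\mathrm{odd}}(\Gr(M(\gamma)),\C)\neq0$. In particular, there are Demazure quiver varieties of type $A$ that have no paving by affine spaces.
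\end{theorem}

The three theorems have a common source. The cycle $Z_\gamma$ lies in a degeneration of a product of Grassmannian Schubert varieties, with one parameter $z_a$ for each factor. This is the fusion of \cite{MV}, see also \cite{AK,FL}, and we realize it inside an ordinary Grassmannian. If \eqref{extra} held, the sections of $\cO(1)$ on this family would form a locally free $\C[z]$-module. If $\Gr(M(\gamma))$ had no odd cohomology, its equivariant homology would be a free $\C[z]$-module. In either case we would obtain a free module containing certain products of alternants. We show that the elements of such a module define regular functions on a variety $\cX$ of triangular matrices. The map $z:\cX\to\C^6$ has general fibre of dimension $57$ and a fibre of dimension at least $58$, and this rules out freeness.

The link between freeness of modules of alternants and the geometry of commuting matrices goes back to Haiman \cite{Hai}. Components of excess dimension are familiar from commuting varieties of triangular matrices, see \cite{GR}. Our description of equivariant homology by functionals on polynomials is dual to the description of the equivariant cohomology of Springer fibres in \cite{GM,KP}.

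\section{Extremal Cycles and Their Modules}

We work over $\C$. Let $\gamma\in\N^n$ have largest entry $m$. For $1\leq a\leq m$, set
\[
I_a=\{i\mid\gamma_i\geq a\},\qquad \ell_a=|I_a|.
\]
The dominant rearrangement of $\gamma$ is $\lambda=\omega_{\ell_1}+\cdots+\omega_{\ell_m}$.

\subsection{Grassmannian Schubert varieties}
For $I\subset\{1,\dots,n\}$, let $X_I$ be the closure of the $N$-orbit of $\C^I=\langle e_i\mid i\in I\rangle$ in the Grassmannian. We write $J\leq I$ if $|J|=|I|$ and
\[
|J\cap\{1,\dots,i\}|\geq|I\cap\{1,\dots,i\}|\qquad\text{for all }i.
\]
By standard monomial theory \cite{Hod}, $h^0(X_I,\cO(k))$ is the number of chains $J_1\leq\cdots\leq J_k\leq I$. This is a polynomial in $k$. For $k=1$, a basis is given by the Pl\"ucker coordinates indexed by $J\leq I$, and the other coordinates vanish on $X_I$. We set
\[
h(\gamma,k)=\prod_{a=1}^m h^0(X_{I_a},\cO(k)).
\]

\subsection{Extremal MV cycles}
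The cycle $Z_\gamma$ is the closure of the $N(\C[[t]])$-orbit of the lattice $\bigoplus_i t^{-\gamma_i}\C[[t]]e_i$. Its dimension is
\[
\sum_{i<i'}\max(0,\gamma_{i'}-\gamma_i)=\sum_a\dim X_{I_a}.
\]
Taking quotients by $\C[[t]]^n$ embeds $Z_\gamma$ in the Grassmannian of $|\gamma|$-dimensional subspaces of $(t^{-m}\C[[t]]/\C[[t]])^n$, where $|\gamma|=\sum\gamma_i$. The line bundle $\cO(1)$ is the Pl\"ucker bundle. Other conventions differ from ours by translations and dualities, which do not affect either side of \eqref{extra}.

\subsection{The fusion family}
Let $R=\C[z_1,\dots,z_m]$, let $K$ be its fraction field, and let $\m=(z_1,\dots,z_m)$. Consider the $R[t]$-module
\[
V=\operatorname{Hom}_R\Big(R[t]\big/\textstyle\prod_a(t-z_a),\ R\Big).
\]
It is free of rank $m$ over $R$. Let $\ep_a\in V$ be evaluation at $t=z_a$, so that $t\ep_a=z_a\ep_a$. The $\ep_a$ form a basis over the open set where the $z_a$ are distinct. Let $V_r\subset V$ consist of the functionals that vanish on the ideal generated by $\prod_{a\leq r}(t-z_a)$. It is an $R[t]$-submodule, and a direct summand of rank $r$ over $R$. Its top exterior power is generated by
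\[
\Delta_r^{-1}\,\ep_1\wedge\cdots\wedge\ep_r,\qquad\text{where }\Delta_r=\prod_{a<b\leq r}(z_b-z_a).
\]

For $f\in N(\C[t])$, set
\[
W(f)=f\cdot\bigoplus_i e_i\otimes V_{\gamma_i}\ \subset\ \C^n\otimes V.
\]
This is a section of the relative Grassmannian of $\C^n\otimes V$ over $\C^m$. Its Pl\"ucker vector is
\begin{equation}\label{plucker}
w(f)=\bigwedge_i\Big(\Delta_{\gamma_i}^{-1}\bigwedge_{a\leq\gamma_i}f(z_a)e_i\otimes\ep_a\Big).
\end{equation}
Let $\pi:\cZ_\gamma\to\C^m$ be the closure of the union of these sections.

Where the $z_a$ are distinct, the fibre of $W(f)$ is $\bigoplus_a f(z_a)\C^{I_a}\otimes\ep_a$, and the elements $f(z_a)\in N$ are arbitrary. Over this open set, $\cZ_\gamma$ is therefore the trivial family with fibre $\prod_aX_{I_a}$, in its Segre embedding. At $z=0$, the residue pairing identifies the fibre of $V_r$ with $t^{-r}\C[[t]]/\C[[t]]$. Hence the values of the sections $W(f)$ at $z=0$ fill the open orbit of $Z_\gamma$.

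\subsection{The modules $M(\gamma)$}
Let $E=\bigoplus_a\C[x]/(x^{\ell_a})$. For $0\leq i\leq n$, let $C_i\subset E$ be the direct sum of the ideals generated by $x^{|I_a\cap\{1,\dots,i\}|}$. The module $M(\gamma)$ has the space $C_i/x^iE$ at the vertex $i$. Its arrows are induced by the inclusions $C_i\subset C_{i-1}$ and the maps $x:C_{i-1}\to C_i$. Its submodules correspond to the chains
\begin{equation}\label{chains}
E=L_0\supset L_1\supset\cdots\supset L_n=0,\qquad xL_{i-1}\subset L_i\subset C_i.
\end{equation}
For $\mu\in\N^n$, let $\Gr_\mu(M(\gamma))$ be the variety of chains with $\dim L_{i-1}/L_i=\mu_i$.

The decomposition of $E$ gives $M(\gamma)=\bigoplus_aM_a$, where $M_a$ is a submodule of the injective module at the vertex $\ell_a$. The torus $T=(\C^*)^m$ acts by scaling the summands. Sending a chain to $J=\{i\mid L_{i-1}\neq L_i\}$ identifies the poset of submodules of $M_a$ with $\{J\mid J\leq I_a\}$.

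\begin{lemma}[cf. \cite{BKK}]\label{euler}
We have $\chi(\Gr(M(\gamma)[t]/t^k))=h(\gamma,k)$.
\end{lemma}
\begin{proof}
Enlarge $T$ by two factors that rescale $x$ and $t$. The resulting torus acts on the variety of submodules, and its weight spaces at each vertex of $M(\gamma)[t]/t^k$ are one-dimensional. A fixed point is thus a choice, for each $a$, of a chain of $k$ submodules of $M_a$. There are $h(\gamma,k)$ such choices.
\end{proof}

\section{A Variety of Triangular Matrices}

Let $\cX_m$ be the scheme of tuples $(\xi_1,\xi_2,\xi_3,g_1,g_2)$ of upper triangular $m\times m$ matrices such that the $\xi_j$ have a common diagonal $z=(z_1,\dots,z_m)$, and
\begin{equation}\label{intertwine}
\xi_jg_j=g_j\xi_{j+1},\qquad\operatorname{rk}g_j\geq m-1,\qquad j=1,2.
\end{equation}
Let $N_m$ be the group of unipotent upper triangular $m\times m$ matrices, and let $\nu=\binom m2$. We consider two open subsets of $\cX_m$. The set $\cX'$ is where the $z_a$ are distinct. The set $\cX''$ is where $g_1,g_2$ are invertible and $\xi_3$ has a cyclic vector.

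\begin{prop}\label{geometry}
The scheme $\cX_m$ is integral and Cohen--Macaulay of dimension $3\nu+3m$. The complement of $\cX'\cup\cX''$ has codimension at least two.
\end{prop}

The proof rests on a bound for the central fibre.

\begin{lemma}\label{central}
The fibre of $\cX_m$ over $z=0$ has dimension at most $3\nu+2m+\max(0,m-3)$. If $m\leq2$, the part of this fibre where $g_1$ or $g_2$ is singular has dimension less than $3\nu+2m$.
\end{lemma}
\begin{proof}
The group $N_m^3$ acts on pairs $(g_1,g_2)$ by $g_j\mapsto n_jg_jn_{j+1}^{-1}$. The strictly upper triangular solutions $(\xi_1,\xi_2,\xi_3)$ of \eqref{intertwine} form the Lie algebra of the stabilizer of $(g_1,g_2)$. Consider a constructible union of orbits, each containing a pair with at most $d$ non-zero entries. Stratifying by the dimension of the stabilizer, we see that its preimage in the fibre has dimension at most $3\nu+d$.

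Every matrix can be made monomial (at most one non-zero entry in each row and column) by multiplying on both sides by $N_m$. Suppose one of the $g_j$ is invertible. We make the other one monomial, and use the remaining factor of $N_m^3$ to make the invertible one diagonal. This gives $d=2m$ if both are invertible, and $d=2m-1$ otherwise.

Suppose both have rank $m-1$. We make $g_2$ monomial using $n_2$ and $n_3$. Using $n_1$, we can then add to each row of $g_1$ any combination of the rows below it. Row $i$ lies in a coordinate space of dimension $m-i+1$, in which the rows below it span a subspace of dimension at least $m-i-1$. So each row can be reduced to at most two non-zero entries. Since $g_1$ is singular, some row can be reduced to zero. This gives $d=(m-1)+(2m-2)=2m+(m-3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geometry}]
The diagonal entries of $\xi_jg_j-g_j\xi_{j+1}$ vanish identically. So $\cX_m$ is cut out by $2\nu$ equations in an open subset of an affine space of dimension $5\nu+3m$, and each component has dimension at least $3\nu+3m$.

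Fix $z$, and let $m_1,\dots,m_c$ be the multiplicities of its distinct entries. We view $z$ as a diagonal matrix. Each $\xi_j$ is $N_m$-conjugate to a matrix commuting with $z$, by an element that is unique modulo the centralizer of $z$. After these conjugations, the $g_j$ also commute with $z$. All five matrices then split into blocks, which give points of $\cX_{m_1},\dots,\cX_{m_c}$ with scalar diagonals. By Lemma \ref{central}, the fibre over $z$ has dimension at most
\[
3\nu+2m+\sum_i\max(0,m_i-3).
\]
The points $z$ with these multiplicities form a set of codimension $\sum_i(m_i-1)$ in $\C^m$. Its preimage therefore has dimension at most
\[
3\nu+3m-\sum_i\min(m_i-1,2).
\]
It follows that $\cX'$ is dense. On $\cX'$ we have unique expressions
\begin{equation}\label{diagonalize}
\xi_j=n_jzn_j^{-1},\qquad g_j=n_j\operatorname{diag}(g_j)\,n_{j+1}^{-1},\qquad n_j\in N_m,
\end{equation}
so $\cX'$ is smooth and irreducible of dimension $3\nu+3m$. Thus $\cX_m$ is an irreducible, generically reduced local complete intersection. In particular, it is Cohen--Macaulay and integral.

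Outside a set of codimension two, at most one pair of the $z_a$ coincide. Where exactly one pair coincides, the second part of Lemma \ref{central} shows that the locus on which some $g_j$ is singular has codimension at least two in $\cX_m$. Finally, where the $g_j$ are invertible, $(\xi_3,g_1,g_2)$ are free coordinates. The upper triangular matrices without a cyclic vector have codimension at least two, since a general matrix with $z_a=z_b$ has a cyclic vector.
\end{proof}

For $m=6$, the general fibre of $z:\cX_6\to\C^6$ has dimension $57$.

\begin{lemma}\label{excess}
The fibre of $\cX_6$ over $z=0$ contains an irreducible subvariety $\cE$ of dimension $58$.
\end{lemma}
\begin{proof}
Let $F_i=\langle e_1,\dots,e_i\rangle$. Choose $\xi_2$ with $\xi_2F_{2i}\subset F_{2i-2}$ for $i=1,2,3$. This gives $12$ parameters.

Choose $g_2$ of rank $5$, with first column zero, columns $2,3$ in $F_2$, and columns $4,5$ in $F_4$. This gives $4+8+6=18$ parameters. Columns $2,3$ span $F_2$, and columns $2,\dots,5$ span $F_4$. Hence $\xi_2$ sends each column of $g_2$ into the span of the preceding columns. The equation $\xi_2g_2=g_2\xi_3$ therefore has strictly upper triangular solutions $\xi_3$, and the five entries in the first row of $\xi_3$ are free. So the pair $(g_2,\xi_3)$ depends on $23$ parameters.

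Reflection in the antidiagonal reverses products, and preserves both the upper triangular matrices and the conditions on $\xi_2$. It gives $23$ parameters for the pair $(g_1,\xi_1)$. The total is $12+23+23=58$.
\end{proof}

\section{Modules of Alternants}

In this section $m=6$ and $\cX=\cX_6$.

\subsection{Admissible tensors}
A \emph{datum} is a pair of finite sets $(S,P)$, with a \emph{size} $r(s)\in\{1,\dots,6\}$ for each $s\in S$ and a \emph{level} $j(\cdot)\in\{1,2,3\}$ for each element of $S$ and $P$, such that $|P|=\sum_sr(s)$. Set
\[
c_{aj}=\#\{s\in S\mid r(s)\geq a,\ j(s)\leq j\}.
\]
We call a map $\kappa:P\to\{1,\dots,6\}$ \emph{admissible} if
\begin{equation}\label{admissible}
\#\{p\in P\mid\kappa(p)=a,\ j(p)\leq j\}\geq c_{aj}\qquad\text{for all }a,j.
\end{equation}
Since $\sum_ac_{a3}=|P|$, this forces $|\kappa^{-1}(a)|=c_{a3}$. Write $\ep_\kappa=\bigotimes_p\ep_{\kappa(p)}$, and set
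\[
\cA(S,P)=V^{\otimes P}\cap\bigoplus_{\kappa\text{ admissible}}K\ep_\kappa.
\]

An \emph{assignment} is a map $\sigma:P\to S$ with $|\sigma^{-1}(s)|=r(s)$ and $j(p)\leq j(\sigma(p))$. For an assignment $\sigma$ and $q\in\N^P$, define
\begin{equation}\label{alternant}
A(\sigma,q)=\bigotimes_{s\in S}\Big(\Delta_{r(s)}^{-1}\sum_\kappa\operatorname{sgn}(\kappa)\bigotimes_{p\in\sigma^{-1}(s)}z_{\kappa(p)}^{q_p}\,\ep_{\kappa(p)}\Big).
\end{equation}
Here $\kappa$ runs over the bijections $\sigma^{-1}(s)\to\{1,\dots,r(s)\}$, and signs refer to a fixed order on $P$. The value of each factor on a tensor product of polynomials in $\C[t]$ is an alternant divided by a Vandermonde determinant, so it lies in $R$. Every map $P\to\{1,\dots,6\}$ that occurs in the expansion is admissible. Hence $A(\sigma,q)\in\cA(S,P)$.

\subsection{From tensors to functions}
Take a row vector $u_p\in\C^6$ for each $p\in P$. For $j\geq j(p)$, set
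\[
u_p^{(j)}=u_p\,g_{j(p)}\cdots g_{j-1}.
\]
Over $\cX'$, let $y^{(j)}_{pa}$ be the $a$-th coordinate of $u_p^{(j)}n_j$, with $n_j$ as in \eqref{diagonalize}. Then
\begin{equation}\label{transport}
y^{(j+1)}_{pa}=(g_j)_{aa}\,y^{(j)}_{pa}.
\end{equation}
For $\phi=\sum_\kappa\phi_\kappa\ep_\kappa\in\cA(S,P)$, define a rational function on $\cX\times(\C^6)^P$ by
\[
F_\phi=\frac{\prod_s\Delta_{r(s)}}{\prod_a(g_1)_{aa}^{c_{a1}}(g_2)_{aa}^{c_{a2}}}\ \sum_\kappa\phi_\kappa\prod_py^{(3)}_{p,\kappa(p)}.
\]
The map $\phi\mapsto F_\phi$ is $R$-linear. For a disjoint union of two data, we have $F_{\phi\otimes\phi'}=F_\phi F_{\phi'}$.

The \emph{leading minor} of $r$ row vectors is the determinant of their first $r$ coordinates. It is unchanged when the vectors are multiplied on the right by an element of $N_6$.

\begin{lemma}\label{regular}
For every $\phi\in\cA(S,P)$, the function $F_\phi$ is regular on $\cX\times(\C^6)^P$. Moreover, $F_{A(\sigma,q)}$ is the product, over $s\in S$, of the leading minors of the vectors
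\[
u_p^{(j(s))}\,\xi_{j(s)}^{q_p},\qquad p\in\sigma^{-1}(s).
\]
\end{lemma}
\begin{proof}
By Proposition \ref{geometry}, it suffices to check regularity over $\cX'$ and $\cX''$. Over $\cX'$, the coefficients $\phi_\kappa$ are regular. By \eqref{admissible} and \eqref{transport}, each product $\prod_py^{(3)}_{p,\kappa(p)}$ is divisible by the denominator of $F_\phi$.

Over $\cX''$, the denominator is a unit. Locally we may choose a cyclic row vector $v$ for $\xi_3$, and write $u_p^{(3)}=v\,f_p(\xi_3)$, where $f_p$ is a polynomial with regular coefficients. Let $v_a$ be the coordinates of $vn_3$. Then $y^{(3)}_{pa}=v_af_p(z_a)$. Since $|\kappa^{-1}(a)|=c_{a3}$, we get
\[
\prod_s\Delta_{r(s)}\cdot\sum_\kappa\phi_\kappa\prod_py^{(3)}_{p,\kappa(p)}
=\prod_s\big(\Delta_{r(s)}\,v_1\cdots v_{r(s)}\big)\cdot\phi\Big(\bigotimes_pf_p\Big).
\]
The last factor is regular because $\phi\in V^{\otimes P}$. The factor $\Delta_rv_1\cdots v_r$ is the leading minor of $v,v\xi_3,\dots,v\xi_3^{r-1}$, so it is regular too.

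For the second claim, \eqref{alternant} and \eqref{transport} give
\[
F_{A(\sigma,q)}=\prod_s\det\big(z_a^{q_p}\,y^{(j(s))}_{pa}\big)_{p\in\sigma^{-1}(s),\ a\leq r(s)}.
\]
The entry $z_a^qy_{pa}^{(j)}$ is the $a$-th coordinate of $u_p^{(j)}\xi_j^qn_j$, and the claim follows.
\end{proof}

\subsection{The obstruction to freeness}
Let $S_e$ have exactly $e$ elements for each of the $18$ pairs of a size and a level. The sum of its sizes is $63e$.

\begin{prop}\label{key}
For all sufficiently large $e$, there is a datum $(S_e,P)$ with the following property. Let $(S',P')$ be any datum, possibly empty, with a level-preserving assignment $\sigma'$, and let $\cA=\cA(S_e\sqcup S',P\sqcup P')$. Then no free $R_\m$-submodule of $\cA_\m$ contains all the tensors
\begin{equation}\label{generators}
A(\sigma,q)\otimes A(\sigma',0),\qquad\sigma:P\to S_e\text{ an assignment},\quad q\in\N^P.
\end{equation}
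\end{prop}
\begin{proof}
Let $U_1,U_2,U_3$ be variable $6\times6$ matrices. We give the rows of $U_j$ the level $j$. Set
\[
\Theta_1=\begin{pmatrix}U_1\\U_1\xi_1\end{pmatrix},\qquad
\Theta_j=\begin{pmatrix}U_j\\U_j\xi_j\\U_{j-1}g_{j-1}\end{pmatrix}\quad(j=2,3).
\]
Let $H_e$ be the space of functions on $\cE\times GL_6^3$ spanned by the products, over $s\in S_e$, of a leading minor of $r(s)$ rows of $\Theta_{j(s)}$.

We first bound $\dim H_e$ from below. Send a point of $\cE\times GL_6^3$ to the $18$ subspaces spanned by the first $r$ columns of $\Theta_j$, for $1\leq r\leq6$ and $1\leq j\leq3$. This is a morphism to a product of Grassmannians. The space $H_e$ is the degree $e$ part of the homogeneous coordinate ring of the closure of its image, for the Pl\"ucker and Segre embeddings. If two points have the same image, their matrices $\Theta_j$ differ by right multiplication by invertible upper triangular matrices. Since the $U_j$ are invertible, the $\Theta_j$ determine the point. So the fibres have dimension at most $3\cdot21$, and the image has dimension at least $58+108-63=103$. Hence
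\begin{equation}\label{lower}
\dim H_e\geq\binom{e+103}{103}.
\end{equation}

Decompose $H_e=\bigoplus_\beta H_{e,\beta}$ by the degrees $\beta\in\N^{18}$ in the $18$ rows of the $U_j$. Let $P_\beta$ have $\beta_\rho$ elements attached to the row $\rho$, each with the level of $\rho$. Let $G_\beta$ be the group of permutations of $P_\beta$ that preserve the attached rows. In $F_\phi$, substitute for each $u_p$ the row attached to $p$, and restrict to $\cE$. By Lemma \ref{regular}, this defines a $\C$-linear map
\[
\Psi_\beta:\cA(S_e,P_\beta)\longrightarrow\cO(\cE\times GL_6^3).
\]
It is $G_\beta$-invariant, and it maps the $\C$-span of the $A(\sigma,q)$ onto a space containing $H_{e,\beta}$. This span is $G_\beta$-stable. After averaging, we may therefore lift a basis of $H_{e,\beta}$ to $G_\beta$-invariant elements of the span.

The rank over $R$ of $\cA(S_e,P_\beta)^{G_\beta}$ is the number of $G_\beta$-orbits of admissible maps. Such an orbit is determined by an $18\times6$ matrix of non-negative integers with row sums $\beta_\rho$ and column sums $3e(7-a)$. So the sum of these ranks over all $\beta$ is at most
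\[
\prod_{a=1}^6\binom{3e(7-a)+17}{17},
\]
which is a polynomial in $e$ of degree $102$. By \eqref{lower}, for large $e$ there is a $\beta$ for which $\dim H_{e,\beta}$ exceeds the corresponding rank. Take $P=P_\beta$. We have found $\C$-linear combinations $h_1,\dots,h_b$ of the $A(\sigma,q)$ that are linearly dependent over $R$, while the functions $F_{h_i}$ are linearly independent over $\C$ on $\cE\times(\C^6)^P$.

Put $h_i'=h_i\otimes A(\sigma',0)$. Since $\sigma'$ preserves levels, $F_{A(\sigma',0)}$ is a non-zero polynomial in the vectors $u_p$, $p\in P'$, alone. So the $F_{h_i'}$ are still linearly independent on $\cE\times(\C^6)^{P\sqcup P'}$. As $z$ vanishes on $\cE$, the $h_i'$ are linearly independent in $\cA/\m\cA$.

Suppose a free module $Q\subset\cA_\m$ contains the tensors \eqref{generators}. Then the $h_i'$ lie in $Q$ and are linearly independent in $Q/\m Q$. By Nakayama's lemma they are part of a basis of $Q$. This contradicts their linear dependence over $R$.
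\end{proof}

From now on we fix $e$ and $P$ as in Proposition \ref{key}.

\subsection{The datum of a weight}\label{datum}
Suppose $\gamma$ contains $\gamma^{(e)}$. For $1\leq b\leq6$, let $a_b$ be the smallest entry of the chosen subsequence at a position where $\gamma^{(e)}$ has the letter $b$. Then $1\leq a_1<\cdots<a_6$. Let $\bar\gamma$ be the sum of the indicator vectors of $I_{a_1},\dots,I_{a_6}$. Its largest entry is $6$, and $\gamma^{(e)}$ is literally a subsequence of it. We will reduce each theorem to the case $\gamma=\bar\gamma$, for which we use the following notation.

Cut $\{1,\dots,n\}$ into three intervals, each containing one of the three copies that make up $\gamma^{(e)}$. The level of a position is the number of its interval. Identify $S_e$ with the set of positions of the non-zero letters of $\gamma^{(e)}$. Let $S'$ be the set of all other positions $s$ with $\gamma_s>0$. In both cases, $r(s)=\gamma_s$.

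Since $|P|=63e$, we may identify $P$, preserving levels, with a set of positions of zeros of $\gamma^{(e)}$. Every assignment $\sigma:P\to S_e$ then satisfies
\begin{equation}\label{before}
p<\sigma(p)\qquad\text{for all }p\in P.
\end{equation}
Let $P'$ consist of $\gamma_s$ elements placed at each position $s\in S'$, and let $\sigma'$ send each element to its position. Let $\mu_i$ be the number of elements of $P\sqcup P'$ at position $i$.

For the datum $(S_e\sqcup S',P\sqcup P')$, the number $c_{aj}$ counts the elements of $I_a$ in the first $j$ intervals. Consequently:
\begin{enumerate}
\item[$(*)$] if, for each $a$, the elements of $\kappa^{-1}(a)$ occupy distinct positions, and these form a set $J_a\leq I_a$, then $\kappa$ is admissible.
\end{enumerate}

\section{The Hilbert Function of an Extremal Cycle}

\begin{lemma}\label{flat}
Suppose $h^0(Z_\gamma,\cO(k))=h(\gamma,k)$ for $k=1$ and for infinitely many $k$. Then there is a neighbourhood $\Omega$ of $0\in\C^m$ over which $\cZ_\gamma$ is flat and $h^0(\cO(1))$ is constant on the fibres.
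\end{lemma}
\begin{proof}
The open set where the $z_a$ are distinct maps to the Hilbert scheme of the Grassmannian with Hilbert polynomial $h(\gamma,k)$. Let $\Gamma$ be the closure of the graph of this map. The universal subscheme over $\Gamma$ contains each section $W(f)$, since it does so over a dense open set. Hence each point of $\Gamma$ above $0$ is a subscheme containing $Z_\gamma$. It has the same Hilbert polynomial as $Z_\gamma$, so it equals $Z_\gamma$.

The proper birational map $\Gamma\to\C^m$ thus has a single point above $0$. By Zariski's main theorem, it is an isomorphism near $0$. The resulting flat family is the closure of its generic part, so it is $\cZ_\gamma$. Its fibre over $0$ is $Z_\gamma$, where $h^0(\cO(1))$ takes its generic value $h(\gamma,1)$. The last claim follows by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainMV}]
Suppose \eqref{extra} holds for $k=1$ and for infinitely many $k$. By Lemma \ref{euler}, we may apply Lemma \ref{flat}.

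We first pass to $\bar\gamma$. Choose a point of $\Omega$ at which $z_{a_1},\dots,z_{a_6}$ vanish and the other coordinates are distinct and non-zero. Restrict $\cZ_\gamma$ to the slice through this point on which the other coordinates are constant. Near the point, $V$ is the direct sum of the corresponding module for $\bar\gamma$ and the lines spanned by the other $\ep_a$. The restricted family is flat, so it is the closure of its generic part. It is therefore the product of $\cZ_{\bar\gamma}$ with the other $X_{I_a}$. By Grauert's theorem and the K\"unneth formula, the direct image of $\cO(1)$ from $\cZ_{\bar\gamma}$ is free at $0$. So we may assume that $\gamma=\bar\gamma$ and that $(\pi_*\cO(1))_\m$ is free. We use the notation of \S\ref{datum}.

Let $Q$ be the dual of $(\pi_*\cO(1))_\m$. Restriction of linear forms to $\cZ_\gamma$ is generically surjective. Its transpose is thus an embedding
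\[
Q\hookrightarrow\textstyle\bigwedge^{|\gamma|}(\C^n\otimes V)_\m.
\]
The space $Q\otimes K$ is the linear span of the generic fibre $\prod_aX_{I_a}$. It is spanned by the vectors $\bigwedge_a\bigwedge_{i\in J_a}e_i\otimes\ep_a$ with $J_a\leq I_a$. Evaluating sections of $\cO(1)$ along $W(f)$ shows that $w(f)\in Q$ for all $f$.

The diagonal torus of $GL_n$ preserves $\cZ_\gamma$. So the weight space $Q_\mu$ is a direct summand of $Q$, and is free. By antisymmetrization, we regard the ambient weight space
\[
V^{\otimes P}\otimes\bigotimes_{s\in S'}\textstyle\bigwedge^{\gamma_s}V
\]
as a submodule of $V^{\otimes(P\sqcup P')}$. Then $Q_\mu\subset\cA_\m$ by $(*)$.

Given $\sigma$ and $q$, define $f$ by
\[
fe_s=e_s+\sum_{p\in\sigma^{-1}(s)}t^{q_p}e_p\quad(s\in S_e),\qquad fe_i=e_i\quad(i\notin S_e).
\]
By \eqref{before}, we have $f\in N(\C[t])$. By \eqref{plucker}, the component of $w(f)$ of weight $\mu$ is $\pm A(\sigma,q)\otimes A(\sigma',0)$. Thus $Q_\mu$ contains all the tensors \eqref{generators}, contradicting Proposition \ref{key}.
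\end{proof}

For Theorem \ref{mainFano} we use the following result of \cite{BKK}. There is an algebra homomorphism from $\C[N]$ to a convolution algebra of measures that sends the basis vector $b_Z$ of each MV cycle $Z$ to the Duistermaat--Heckman measure of $Z$. This measure has total mass $\deg Z/(\dim Z)!$.

\begin{proof}[Proof of Theorem \ref{mainFano}]
The vector $b_{Z_\gamma}$ is the product of the flag minors $b_{X_{I_a}}$. Comparing total masses, we see that $Z_\gamma$ and $\prod_aX_{I_a}$ have the same degree. They also have the same dimension.

Take the flat limit of $\prod_aX_{I_a}$ along a general line through $0\in\C^m$. It is equidimensional and contains $Z_\gamma$. By the equality of degrees, it is supported on $Z_\gamma$ and generically reduced. Suppose $Z_\gamma$ is normal. Hironaka's lemma \cite[III.9.12]{Har} says that an irreducible, generically reduced Cartier divisor on a variety is reduced if its support is normal. So the limit equals $Z_\gamma$, and $\chi(Z_\gamma,\cO(k))=h(\gamma,k)$ for all $k\geq0$. If $\cO(1)$ had no higher cohomology, \eqref{extra} would hold for $k=1$ and for all large $k$. This contradicts Theorem \ref{mainMV}.

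Finally, a log Fano variety is normal, and its ample line bundles have no higher cohomology by Kawamata--Viehweg vanishing.
\end{proof}

\begin{rem}
The argument does not decide which of the two alternatives in Theorems \ref{mainMV} and \ref{mainFano} occurs. We have also made no attempt to minimize $e$.
\end{rem}

\section{The Cohomology of a Demazure Quiver Variety}

We use complex coefficients and identify $H_T^*(\mathrm{pt})$ with $R$. We need two standard facts about a projective variety $Y$ with a torus action, see \cite{GKM,Bri}. If $H^{\mathrm{odd}}(Y)=0$, then its equivariant homology and cohomology are free modules concentrated in even degrees. Moreover, the inclusion of the fixed locus induces isomorphisms in equivariant homology and cohomology after passing to the fraction field. In particular, the vanishing of odd cohomology passes from $Y$ to its fixed locus.

\begin{proof}[Proof of Theorem \ref{mainOdd}]
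Suppose $\Gr(M(\gamma))$ has no odd cohomology. Write $M(\gamma)=M(\bar\gamma)\oplus M'$. The fixed locus of the $\C^*$-action that scales $M'$ is $\Gr(M(\bar\gamma))\times\Gr(M')$. So we may assume that $\gamma=\bar\gamma$, and use the notation of \S\ref{datum}.

Let $Y\to\Gr_\mu(M(\gamma))$ be the bundle that parametrizes a complete flag in each $L_{s-1}/L_s$, $s\in S'$. Then $Y$ has no odd cohomology, so $H^T_*(Y)$ is free over $R$. The points of $Y$ are complete flags in $E$. Their successive quotients define line bundles indexed by $P\sqcup P'$, whose equivariant first Chern classes we denote by $\theta_p$. For $y\in H^T_*(Y)$, define a functional $\Phi(y)$ on the polynomial ring $R[t_p\mid p\in P\sqcup P']$ by
\[
\Phi(y)(f)=\int_yf(\theta)\ \in R.
\]

A $T$-fixed point of $Y$ is determined by the map $\kappa$ for which $\theta_p$ restricts to $z_{\kappa(p)}$. Its chain \eqref{chains} is a direct sum of submodules of the $M_a$, so $\kappa$ is admissible by $(*)$. The map $\Phi$ sends the class of this point to $\ep_\kappa$. The classes of the fixed points form a basis of $H_*^T(Y)\otimes K$, and the $\ep_\kappa$ are linearly independent. Hence $\Phi$ is injective, and each $\Phi(y)$ is a $K$-linear combination of admissible $\ep_\kappa$. Since $\Phi(y)$ takes values in $R$, it lies in $\cA$. So the image of $\Phi$ is a free submodule of $\cA$. By Proposition \ref{key}, we reach a contradiction once we show that it contains the tensors \eqref{generators}.

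To do so, we deform $x$ to a semisimple operator. For $\tau\in\C$, set
\[
E_\tau=\bigoplus_a\C[x]\Big/\prod_{s\in I_a}(x-\tau s).
\]
Let $C_{i,\tau}$ be the direct sum of the ideals generated by $\prod_{s\in I_a,\,s\leq i}(x-\tau s)$. We identify $E_\tau$ with $E$, equivariantly for $T$, using the monomial bases. For $\tau=0$ we recover $x$ and $C_i$. For $\tau\neq0$, the operator $x$ is semisimple. Its eigenspace for $\tau s$, where $s\in S_e\sqcup S'$, has $T$-weights $z_1,\dots,z_{r(s)}$. The space $C_{i,\tau}$ is the sum of the eigenspaces with $s>i$.

Fix an assignment $\sigma:P\to S_e$, and let $\tau\neq0$. Choose a decreasing complete flag in each eigenspace. Label the successive quotients of the flag for $s$ by the elements of $P\sqcup P'$ that $\sigma\sqcup\sigma'$ sends to $s$, in order of position, breaking ties in a fixed way. Interleaving the flags in order of position gives a complete flag in $E$. These flags form a $T$-stable subvariety
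\[
Y_{\sigma,\tau}\cong\prod_{s\in S_e\sqcup S'}\mathrm{Fl}(\C^{r(s)})
\]
of the flag variety of $E$.

For such a flag, let $L_i$ be the member whose successive quotients have the labels at positions greater than $i$. It is $x$-stable, and $L_i\subset C_{i,\tau}$ by \eqref{before}. If $L_{i-1}\neq L_i$, then $x$ acts on $L_{i-1}/L_i$ by the scalar $\tau\sigma(i)$ when $i\in P$, and by $\tau i$ when $i\in S'$. Therefore the flat limit of $Y_{\sigma,\tau}$ as $\tau\to0$ is supported on flags satisfying \eqref{chains}, that is, on $Y$.

Let $y_\sigma\in H_*^T(Y)$ be the class of this limit. Its image in the equivariant homology of the flag variety of $E$ is the class of $Y_{\sigma,1}$. The localization formula for a product of flag varieties now gives
\[
\Phi\Big(\prod_{p\in P}\theta_p^{q_p}\cap y_\sigma\Big)=\pm A(\sigma,q)\otimes A(\sigma',0).
\]
This is the required contradiction.
\end{proof}

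\begin{rem}
For $\gamma=\gamma^{(e)}$, the set $S'$ is empty. The variety $Y$ is then the intersection of the Springer fibre of Jordan type $(18e,15e,12e,9e,6e,3e)$ with the smooth Schubert variety defined by the inclusions $L_i\subset C_i$, and the proof shows that $Y$ has odd cohomology. By contrast, for the reference flags used in \cite{Spa,Tym}, every Schubert cell meets the Springer fibre in an affine space or not at all.
\end{rem}

\end{document}
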